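\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\T{\mathcal T}
\def\M{\mathcal M}
\def\eps{\varepsilon}
\def\emp{\mathsf m}
\def\err{\mathsf{err}}
\numberwithin{equation}{section}

\begin{document}

\title{Lifting generic points along F\o lner sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $\N_0$ or a countably infinite amenable group, acting on compact metric spaces $X$ and $Y$, and let $\F$ be any F\o lner sequence. Let $\xi$ be an invariant measure on $X\times Y$ with marginals $\mu$ and $\nu$, and let $y$ generate $\nu$ along a subsequence $\F'$ of $\F$. If $X$ has the weak specification property, or only vague specification along $\F$, then some pair $(x,y)$ generates $\xi$ along the whole of $\F'$. No ergodicity is needed. If the invariant sets of $Y$ are $\xi$-independent of $X$, in particular if one marginal is ergodic, then $x$ can be chosen $\F$-generic for $\mu$. This strengthens theorems of Kamae, of Downarowicz and Weiss, and of Downarowicz. We characterize the systems $X$ for which the assertion holds. We also extend Rauzy's theorem on normality preservation to all ergodic endomorphisms of compact metrizable Abelian groups, which answers a question of Downarowicz and Weiss.
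\end{abstract}

\maketitle

\section{Introduction}\label{S1}

\noindent\emph{The notions appearing in this section are defined in Section~\ref{S2}.}
\medskip

If a pair $(x,y)$ is generic for an invariant measure $\xi$ on a product system $X\times Y$, then $x$ and $y$ are generic for the marginals $\mu$ and $\nu$ of $\xi$. The lifting problem goes the opposite way: $\xi$ and $y$ are given, and one has to find $x$.

Kamae \cite{K1} solved this problem for full shifts over finite alphabets. If $y$ generates $\nu$ along some sequence of averages, then a suitable pair $(x,y)$ generates $\xi$ along the same sequence, and for ergodic $\mu$ the point $x$ can be made generic. A related lifting lemma was proved by Conze, Downarowicz and Serafin \cite{CDS}. Bergelson, Downarowicz and Vandehey \cite{BDV} treated full shifts over amenable semigroups, obtaining a quasi-generic pair.

It is harder to find $x$ in a prescribed system $X$. The following theorem is due to Downarowicz and Weiss \cite[Theorem 1.3]{DW} for the standard averages, and to Downarowicz \cite[Theorem 1.4]{Do} in general.

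\begin{thm}\label{old}
Let $(X,T)$ have the weak specification property, let $\mu$ be ergodic, and let $\F$ be a F\o lner sequence in $\N_0$. If $y$ is $\F$-quasi-generic for $\nu$, then there is a point $x$, $\F$-generic for $\mu$, such that $(x,y)$ is $\F$-quasi-generic for $\xi$.
\end{thm}

For the standard averages and ergodic $\mu$, Kamae \cite{K2} had obtained a lifting theorem under the vague specification property (we follow the account in \cite{Do}). Can and Trilles \cite{CT} showed that this property is weaker than weak specification. It is remarked in \cite{Do} that the F\o lner version appears out of reach under Kamae's hypothesis.

Theorem \ref{old} gives only a quasi-generic pair, even if $y$ is generic. It also requires ergodicity, and it concerns a single transformation. We remove these three restrictions and weaken the assumption on $X$. Call $\xi$ \emph{balanced} if
$$
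\xi(B\times A)=\mu(B)\nu(A)\quad\text{for all Borel $B\subset X$ and all invariant $A\subset Y$.}
$$
This is automatic if $\mu$ or $\nu$ is ergodic.

\begin{thm}\label{main}
Let $G$ be $\N_0$ or a countably infinite amenable group, and let $\F$ be any F\o lner sequence in $G$. Let $X$ and $Y$ be $G$-systems, where $X$ has the weak specification property or, more generally, the $\F$-vague specification property. Let $\xi$ be an invariant measure on $X\times Y$ with marginals $\mu$ and $\nu$, and let $y\in Y$ generate $\nu$ along a subsequence $\F'$ of $\F$. Then there is $x\in X$ such that $(x,y)$ generates $\xi$ along $\F'$. If $\xi$ is balanced, then $x$ can in addition be chosen $\F$-generic for $\mu$.
\end{thm}

In particular, $\F$-generic points lift to $\F$-generic pairs. For the standard averages and ergodic $\mu$ the credit belongs to Kamae. We deduce the theorem from a statement in which nothing is assumed about $X$.

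\begin{thm}\label{pseudo}
Let $X$ be an arbitrary $G$-system, and let $\F,\F',Y,\xi,y$ be as in Theorem \ref{main}. There is an $\F$-pseudo-orbit $z$ in $X$ such that $(z,y)$ generates $\xi$ along $\F'$ and, if $\xi$ is balanced, $z$ generates $\mu$ along $\F$.
\end{thm}

The closest earlier statement is the lifting lemma of Kanigowski, Ku\l aga-Przymus, Lema\'nczyk and de la Rue \cite[Proposition 3.1]{KKLR}. It concerns the standard averages and passes to a further subsequence. We avoid this loss by constructing $z$ from local random rules which vary so slowly that, on most of each F\o lner set, nearly the same rule is used.

Theorem \ref{pseudo} allows us to identify the exact assumption needed on $X$. Say that $X$ satisfies $(\mathrm S_\F)$ if every $\F$-pseudo-orbit which generates some measure along $\F$ is $\F$-shadowed by a point.

\begin{thm}\label{char}
Fix $X$ and $\F$. The assertion of Theorem \ref{main} with $\F'=\F$ holds for all $Y,\xi,y$ if and only if $X$ satisfies $(\mathrm S_\F)$. It holds for all $Y,\xi,y,\F'$ if and only if $X$ satisfies $(\mathrm S_{\F'})$ for every subsequence $\F'$ of $\F$.
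\end{thm}

Two examples complement this result. The first shows that Theorem \ref{old} is false under Kamae's vague specification, so the hypothesis does have to be adapted to $\F$. The second shows that the average shadowing property is insufficient even for the standard averages. In particular, average shadowing does not imply asymptotic average shadowing.

For the standard averages we also determine what must replace the ergodicity of $\mu$ in Theorem \ref{old}. We do not have an analogous criterion for general F\o lner sequences.

\begin{thm}\label{crit}
Let $G=\N_0$ with the standard F\o lner sequence, and let $\xi$ be an invariant measure on $X\times Y$ with marginals $\mu$ and $\nu$. Call $y\in Y$ \emph{liftable} if there is $x\in X$, generic for $\mu$, such that $(x,y)$ is quasi-generic for $\xi$.
\begin{enumerate}
\item Let $X$ have the vague specification property. Then $y$ is liftable if and only if, for every $r\ge1$, there are integers $l_k\to\infty$ and invariant measures $\xi_1,\dots,\xi_r$ with $X$-marginal $\mu$ such that $\xi=\frac1r\sum_i\xi_i$ and, for each $i$, the point $y$ generates the $Y$-marginal of $\xi_i$ along $([(i-1)l_k,il_k))_{k\ge1}$.
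\item Let $X$ and $Y$ have the vague specification property. Then all points quasi-generic for $\nu$ are liftable if and only if $\xi$ is balanced.
\end{enumerate}
\end{thm}

Lifting theorems were motivated by normality preservation. Rauzy \cite{Ra} proved that adding a real number $y$ preserves normality in a given base exactly when $y$ is completely deterministic. Question 1.4 of \cite{DW} asks whether the same holds for ergodic endomorphisms of compact Abelian groups with finite entropy. Bergelson and Downarowicz \cite{BD} proved it for some groups, including the tori. The answer is positive in general, and finite entropy is not needed.

\begin{thm}\label{rauzy}
Let $T$ be a continuous surjective endomorphism of a compact metrizable Abelian group $X$, ergodic for the Haar measure $\lambda$. Let $\F$ be a F\o lner sequence in $\N_0$. For $y\in X$ the following are equivalent:
\begin{enumerate}
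\item $x+y$ is $\F$-generic for $\lambda$ whenever $x$ is;
\item every measure for which $y$ is $\F$-quasi-generic has entropy zero.
\end{enumerate}
\end{thm}

Here the new ingredient is the construction of a joining (Lemma \ref{join}). For the lifting step, Theorem \ref{old} would suffice.

Section \ref{S2} fixes the terminology and Section \ref{S3} contains five preparatory statements. Theorems \ref{main} and \ref{pseudo} are proved in Section \ref{S4}. Section \ref{S5} is devoted to Theorems \ref{char} and \ref{crit} and to the examples, and Section \ref{S6} to Theorem \ref{rauzy}.

\section{Preliminaries}\label{S2}

Throughout, $G$ is either $\N_0=\{0,1,\dots\}$ or a countably infinite amenable group. We write it multiplicatively, with unit $e$. A \emph{$G$-system} is a compact metric space $(X,d)$ of diameter at most $1$ with a left action of $G$ by continuous surjections. For $G=\N_0$ we also write $(X,T)$. Intervals are intervals of integers.

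The set $\M(X)$ of Borel probability measures carries the weak* topology. We metrize it by the norm $\|\theta\|=\sum_{m\ge1}2^{-m}|\int f_m\,d\theta|$, where $(f_m)$ is dense among the continuous functions $X\to[0,1]$. Invariance of sets is understood up to null sets. If $\mu$ is ergodic and $A\subset Y$ is invariant, then $\xi(\,\cdot\times A)$ is an invariant measure dominated by $\mu$, hence a multiple of $\mu$. This is why $\xi$ is then balanced.

A sequence $\F=(F_n)_{n\ge1}$ of nonempty finite subsets of $G$ is a \emph{F\o lner sequence} if $|hF_n\triangle F_n|/|F_n|\to0$ for every $h\in G$. Then $|F_n|\to\infty$. The \emph{standard} sequence in $\N_0$ is $F_n=[0,n)$, and for it we omit $\F$ from the terminology. For a finite $F\subset G$, a numerical function $u$ and a map $z:G\to X$, put
$$
\A_{g\in F}\,u(g)=\frac1{|F|}\sum_{g\in F}u(g),\qquad \emp_F(z)=\frac1{|F|}\sum_{g\in F}\delta_{z(g)}.
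$$
We say that $z$ \emph{generates $\mu$ along $\F$}, or is \emph{$\F$-generic} for $\mu$, if $\emp_{F_n}(z)\to\mu$. It is \emph{$\F$-quasi-generic} for $\mu$ if this holds along a subsequence. A point $y$ is identified with its orbit $g\mapsto gy$, and $(z,y)$ denotes the map $g\mapsto(z(g),gy)$. The set $V_\F(y)$ of accumulation points of $(\emp_{F_n}(y))$ is compact and consists of invariant measures.

\begin{defn}\mbox{}
\begin{enumerate}
\item A map $z:G\to X$ is an \emph{$\F$-pseudo-orbit} if $\A_{g\in F_n}d(hz(g),z(hg))\to0$ for every $h\in G$. (In $\N_0$ it suffices to check this for the generator.)
\item A point $x$ \emph{$\F$-shadows} $z$ if $\A_{g\in F_n}d(gx,z(g))\to0$.
\item $X$ has the \emph{$\F$-vague specification property} if every $\F$-pseudo-orbit is $\F$-shadowed by a point.
\item $X$ has the \emph{weak specification property} if, for every $\eps>0$, all $\eps$-spaced finite sets $D_1,\dots,D_m\subset G$ and all $x_1,\dots,x_m\in X$, there is $x$ with $d(gx,gx_i)\le\eps$ for $g\in D_i$, $i\le m$. For $G=\N_0$ (see \cite{DW}), \emph{$\eps$-spaced} means that the $D_i$ are intervals, listed from left to right, and that for $i\ge2$ the gap preceding $D_i$ has length at least $M_\eps(|D_i|)$, where $M_\eps$ is a fixed function with $M_\eps(l)/l\to0$. For a group (see \cite{CL}), it means that $K_\eps D_i\cap D_{i'}=\emptyset$ for $i\ne i'$, where $K_\eps$ is a fixed finite set, which we take symmetric and containing $e$.
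\end{enumerate}
\end{defn}

For the standard sequence, (3) is the asymptotic average shadowing property, which is equivalent to Kamae's vague specification by \cite{CT}. If $x$ $\F$-shadows $z$, then by uniform continuity $(x,y)$ and $(z,y)$ generate the same measures along all subsequences of $\F$.

For $G=\N_0$ we will use natural extensions, which are $\Z$-systems. Invariant measures lift to the natural extension uniquely and with the same entropy, and the lifted measure has no new invariant sets. A F\o lner sequence in $\N_0$ is one in $\Z$. By uniqueness of the lift, a point generates a measure along such a sequence if and only if its lifts generate the lifted measure.

A \emph{tiling} of a group $G$ is a partition into right translates of finitely many finite sets. A tiling of $\N_0$ is a partition into intervals of equal length. In both cases there are a finite set $D\subset G$ and points $c_\tau\in\tau$ such that $\tau\subset Dc_\tau$ for every tile $\tau$. The F\o lner property implies that the tiles contained in $F_n$ cover $(1-o(1))|F_n|$ elements. A sequence of tilings $(\T_j)_{j\ge1}$ is \emph{congruent} if every tile of $\T_{j+1}$ is a union of tiles of $\T_j$.

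\begin{thm}[{\cite[Theorem 5.2]{DHZ}}]\label{dhz}
Let $G$ be a countably infinite amenable group. For any nonempty finite sets $K_j\subset G$ and numbers $\eps_j>0$ there is a congruent sequence of tilings such that $|K_j\tau\triangle\tau|<\eps_j|\tau|$ for all $\tau\in\T_j$.
\end{thm}

By enlarging $K_j$ we can also make all tiles of $\T_j$ as large as we wish.

\section{Preparatory statements}\label{S3}

The first lemma produces a partition of $G$ into growing tiles, of which each F\o lner set sees essentially two sizes. Decompositions of this kind are used in \cite{Do} for $\N_0$.

\begin{lem}\label{tiles}
Let $(\T_j)$ be a congruent sequence of tilings and let $(m_j)$ be a sequence of integers. There are integers $n_1<n_2<\cdots$ with $n_j\ge m_j$, and finite sets $\emptyset=E_0\subset E_1\subset\cdots$ exhausting $G$ (initial intervals if $G=\N_0$), with the following properties.
\begin{enumerate}
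\item $E_{j-1}$ and $E_j$ are unions of tiles of $\T_j$. The tiles of $\T_j$ contained in $E_j\setminus E_{j-1}$ will be called \emph{tiles of level $j$}.
\item For $n\in[n_j,n_{j+1})$, the set $F_n$ contains a union of tiles of levels $j$ and $j+1$ which has at least $(1-\frac2j)|F_n|$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
Given $E_{j-1}$, choose $n_j\ge m_j$, larger than the earlier terms, so that for all $n\ge n_j$ we have $|E_{j-1}|\le\frac1j|F_n|$ and the tiles of $\T_{j+1}$ contained in $F_n$ cover at least $(1-\frac1j)|F_n|$ elements. Let $E_j$ be a finite union of tiles of $\T_{j+1}$ (an initial interval if $G=\N_0$) containing $E_{j-1}$, all $F_n$ with $n<n_j$, and the $j$th element of a fixed enumeration of $G$. Then (1) holds by congruency. If $n\in[n_j,n_{j+1})$, then $F_n\subset E_{j+1}$. The union of the tiles of $\T_{j+1}$ contained in $F_n$, with $E_{j-1}$ removed, satisfies (2).
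\end{proof}

The successive approximation in the next proof is that of \cite[Lemma 3.1]{DW}.

\begin{prop}\label{weak}
The weak specification property implies the $\F$-vague specification property for every F\o lner sequence $\F$.
\end{prop}

\begin{proof}
We choose congruent tilings $\T_j$ and, in every $\tau\in\T_j$, a \emph{core} $\tau'$ with $|\tau'|\ge(1-2^{-j})|\tau|$. For a group, let $\tau'=\{g\in\tau:K_{2^{-j}}g\subset\tau\}$ and use Theorem \ref{dhz}. For $\N_0$, let the tiles have length $L_j$, a multiple of $2^jL_{j-1}$ (with $L_0=1$) so large that $M_{2^{-j}}((1-2^{-j})L_j)\le2^{-j}L_j$. The core is then obtained by deleting the first $2^{-j}L_j$ elements of the tile. Let $D_j$ be a finite set with $\tau\subset D_jc_\tau$ for all $\tau\in\T_j$.

Let $z$ be an $\F$-pseudo-orbit and put $\phi_j(g)=\sum_{h\in D_j}d(hz(g),z(hg))$. Choose $m_j$ so that $\A_{g\in F_n}(\phi_j+\phi_{j+1})(g)<\frac1j$ for $n\ge m_j$, and apply Lemma \ref{tiles}. For a tile $\tau$ of level $j$ take $x_\tau$ with $c_\tau x_\tau=z(c_\tau)$. Then
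$$
\sum_{g\in\tau}d(gx_\tau,z(g))\le\phi_j(c_\tau).
$$
The set $E_{j-1}$ and the cores of the tiles of level $j$ are $2^{-j}$-spaced. Starting from any $x_0$, we can therefore find points $x_j$ such that $d(gx_j,gx_{j-1})\le2^{-j}$ on $E_{j-1}$ and $d(gx_j,gx_\tau)\le2^{-j}$ on $\tau'$ for every $\tau$ of level $j$. An accumulation point $x$ of $(x_j)$ satisfies $d(gx,gx_\tau)\le2^{1-j}$ on these cores. For $n\in[n_j,n_{j+1})$ we get
$$
\A_{g\in F_n}d(gx,z(g))\le\tfrac2j+2^{-j}+2^{1-j}+\tfrac1j,
$$
so $x$ $\F$-shadows $z$.
\end{proof}

In the rest of this section $G$ is a group. A \emph{kernel} is a Borel map $\kappa:Y\to\M(X)$. For $\nu\in\M(Y)$ we write $\kappa\otimes\nu=\int\kappa(y)\times\delta_y\,d\nu(y)$. The kernel is \emph{equivariant} if $\kappa(gy)=g\kappa(y)$ for all $g$ and $y$. In that case $\kappa\otimes\nu$ is invariant whenever $\nu$ is.

\begin{lem}\label{disint}
Every invariant measure $\xi$ on $X\times Y$ with marginals $\mu,\nu$ equals $\kappa\otimes\nu$ for an equivariant kernel $\kappa$. If $\xi$ is balanced, then $\kappa$ can be chosen so that $\kappa\otimes\nu'$ has $X$-marginal $\mu$ for every invariant $\nu'\in\M(Y)$.
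\end{lem}

\begin{proof}
Disintegrate $\xi$ over $\nu$. By uniqueness, the resulting kernel $\kappa$ is equivariant on a strictly invariant Borel set $Y_0$ of full measure. Putting $\kappa=\mu$ outside $Y_0$ proves the first claim.

Let $\xi$ be balanced. For $f\in C(X)$, the function $\phi_f(y)=\int f\,d\kappa(y)$ has conditional expectation $\int f\,d\mu$ with respect to the invariant sets. By the mean ergodic theorem and a diagonal argument, along some subsequence of $\F$ we have $\A_{g\in F_n}\phi_f(gy)\to\int f\,d\mu$ for $\nu$-almost every $y$ and all $f$ in a countable dense set. Shrink $Y_0$ to a strictly invariant Borel set of full measure on which this convergence holds, and again put $\kappa=\mu$ outside it. Now the convergence holds everywhere. Integrating it with respect to an invariant $\nu'$ gives $\int\phi_f\,d\nu'=\int f\,d\mu$.
\end{proof}

The next lemma replaces a kernel by a continuous one, uniformly over compact sets of measures.

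\begin{lem}\label{approx}
Let $\kappa$ be a kernel. For $i\le r$, let $f_i\in C(X\times Y)$ and let $V_i\subset\M(Y)$ be a compact set on which $\nu\mapsto\int f_i\,d(\kappa\otimes\nu)$ is continuous. For every $\eps>0$ there is a continuous kernel $\rho$ such that
$$
\Bigl|\int f_i\,d(\rho\otimes\nu)-\int f_i\,d(\kappa\otimes\nu)\Bigr|<\eps\qquad(i\le r,\ \nu\in V_i).
$$
\end{lem}

\begin{proof}
Let $W=\bigcup_i\{i\}\times V_i$ and $u_\rho(i,\nu)=\int f_i\,d(\rho\otimes\nu)$. The functions $u_\rho$ with $\rho$ continuous form a convex subset of $C(W)$, and $u_\kappa\in C(W)$. If $u_\kappa$ is not in the closure of this subset, the Hahn--Banach theorem gives a finite signed measure $m$ on $W$ with
$$
\int u_\kappa\,dm>\sup_{\rho\text{ continuous}}\int u_\rho\,dm.
$$
Consider the finite measure $\bar\nu=\int\nu\,d|m|(i,\nu)$ on $Y$. By Lusin's theorem and Dugundji's extension theorem ($\M(X)$ is convex), there are continuous kernels $\rho_n$ equal to $\kappa$ outside sets of $\bar\nu$-measure less than $2^{-n}$. Then $\rho_n\to\kappa$ $\bar\nu$-almost everywhere, and hence $\nu$-almost everywhere for $|m|$-almost all $(i,\nu)$. Using bounded convergence twice, we get $\int u_{\rho_n}dm\to\int u_\kappa\,dm$, a contradiction.
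\end{proof}

For a nonempty finite $B\subset G$, a continuous kernel $\rho$ and $f\in C(X\times Y)$, define continuous functions
$$
f_B(x,y)=\A_{b\in B}f(bx,by),\qquad P_{B,\rho}f(y)=\A_{b\in B}\int f(bx,y)\,d\rho(b^{-1}y)(x).
$$
For every invariant $\nu$ we have
\begin{equation}\label{Pint}
\int P_{B,\rho}f\,d\nu=\int f_B\,d(\rho\otimes\nu).
\end{equation}
We now realize averages of the operators $P_{B,\rho}$ by piecewise orbits along an arbitrary point $y$. The random partition in the proof is the correlated sampling device known from \cite{Br,KT}.

\begin{lem}\label{local}
Let $Q=\frac1r\sum_{k=1}^rP_{B_k,\rho_k}$, let $f_1,\dots,f_r:X\times Y\to[0,1]$ be continuous, let $H\subset G$ be finite and let $\eps>0$. There is $N$ such that, for every $y\in Y$ and every finite $\tau\subset G$ with $|\tau|\ge N$, some map $z:G\to X$ satisfies
\begin{align*}
\bigl|\A_{g\in\tau}\bigl(f_i(z(g),gy)-Qf_i(gy)\bigr)\bigr|&<\eps&&(i\le r),\\
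\A_{g\in\tau}\mathbf 1_{\{z(hg)\ne hz(g)\}}&<\eps+\max_{k\le r}\frac{|hB_k\triangle B_k|}{|B_k|}&&(h\in H).
\end{align*}
\end{lem}

\begin{proof}
To each pair $(c,k)\in G\times[1,r]$ attach an exponential random variable $\eta_{c,k}$ of rate $1/(r|B_k|)$ and a random point $\zeta_{c,k}\in X$ with law $\rho_k(cy)$, all independent. For $g\in G$ let $I(g)=\{(c,k):gc^{-1}\in B_k\}$. The rates in $I(g)$ add up to $1$. Let $\omega(g)$ be the almost surely unique element of $I(g)$ at which $\eta$ is smallest, and put
$$
z(g)=gc^{-1}\zeta_{c,k},\qquad\text{where }(c,k)=\omega(g).
$$
For $b\in B_k$, the probability that $\omega(g)=(b^{-1}g,k)$ is $1/(r|B_k|)$. Hence
$$
\E f_i(z(g),gy)=Qf_i(gy).
$$
If the minimum of $\eta$ over $I(g)\cup I(hg)$ is attained in $I(g)\cap I(hg)$, then $\omega(hg)=\omega(g)$, and so $z(hg)=hz(g)$. Thus the probability that $z(hg)\ne hz(g)$ is at most the total rate of $I(g)\triangle I(hg)$, which equals $\frac1r\sum_k|hB_k\triangle B_k|/|B_k|$.

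Let $L=\bigcup_kB_k^{-1}(H\cup\{e\})$. The $[0,1]$-valued variables $f_i(z(g),gy)$ and $\mathbf 1_{\{z(hg)\ne hz(g)\}}$ depend only on the data with $c\in Lg$. So the variables at $g$ and $g'$ are independent unless $g'\in L^{-1}Lg$, and each of the $r+|H|$ averages in the statement has variance at most $|L|^2/|\tau|$. If $|\tau|>(r+|H|)|L|^2/\eps^2$, then by Chebyshev's inequality, with positive probability all these averages differ from their expectations by less than $\eps$.
\end{proof}

\section{The main proof}\label{S4}

Both assertions of Theorem \ref{pseudo} are instances of the following statement.

\begin{thm}\label{core}
Let $G$ be a group, let $\kappa$ be an equivariant kernel and let $y\in Y$. For each $i\ge1$, let $f_i:X\times Y\to[0,1]$ be continuous and let $\F^i$ be a subsequence of $\F$ such that
$$
\Phi_i(\nu)=\int f_i\,d(\kappa\otimes\nu)
$$
is continuous on $V_i=V_{\F^i}(y)$. Then there is an $\F$-pseudo-orbit $z$ with the following property. Whenever $y$ generates a measure $\nu$ along a subsequence of $\F^i$, we have $\A_{g\in F_n}f_i(z(g),gy)\to\Phi_i(\nu)$ along that subsequence.
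\end{thm}

\begin{proof}
Enumerate $G=\{h_1,h_2,\dots\}$. Put $B_k=F_k$ and
$$
\beta_j(h)=\sup_{k\ge j}\frac{|hB_k\triangle B_k|}{|B_k|},
$$
so that $\beta_j(h)\to0$ for every $h$.

For $\nu\in V_i$ the measure $\kappa\otimes\nu$ is invariant, so it assigns to $(f_i)_{B_k}$ the integral $\Phi_i(\nu)$. Apply Lemma \ref{approx} to the functions $(f_i)_{B_k}$, $i\le k$, and use \eqref{Pint}. We obtain continuous kernels $\rho_k$ with
$$
\Bigl|\int P_{B_k,\rho_k}f_i\,d\nu-\Phi_i(\nu)\Bigr|<\frac1k\qquad(i\le k,\ \nu\in V_i).
$$
Consecutive operators $P_{B_k,\rho_k}$ may be very different, so we average them:
$$
Q_j=\frac1j\sum_{k=j}^{2j-1}P_{B_k,\rho_k}.
$$
The uniform probability vectors on $[j,2j-1]$ and $[j+1,2j+1]$ are at $\ell^1$-distance $\frac4{j+1}$. Consequently,
\begin{align}
\sup_Y|Q_{j+1}f_i-Q_jf_i|&\le\tfrac4j&&(i\ge1),\label{slow}\\
\Bigl|\int Q_jf_i\,d\nu-\Phi_i(\nu)\Bigr|&<\tfrac1j&&(i\le j,\ \nu\in V_i).\label{good}
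\end{align}

Let $N_j$ be given by Lemma \ref{local} for $Q_j$, the functions $f_1,\dots,f_j$, the set $\{h_1,\dots,h_j\}$ and $\eps=\frac1j$. By Theorem \ref{dhz} there are congruent tilings such that every $\tau\in\T_j$ satisfies $|\tau|\ge N_j$ and $|h_i\tau\setminus\tau|\le\frac1j|\tau|$ for $i\le j$.

Along $\F^i$, the distance from $\emp_{F_n}(y)$ to $V_i$ tends to zero. Since $Q_jf_i$ is continuous, there is $m_j$ with the following property. If $i\le j$, $n\ge m_j$ and $n$ is an index of $\F^i$, then some $\nu'\in V_i$ satisfies
\begin{equation}\label{near}
\|\emp_{F_n}(y)-\nu'\|<\tfrac1j\quad\text{and}\quad\Bigl|\A_{g\in F_n}Q_jf_i(gy)-\int Q_jf_i\,d\nu'\Bigr|<\tfrac1j.
\end{equation}

Apply Lemma \ref{tiles} to $(\T_j)$ and $(m_j)$. For each tile $\tau$ of level $j$, let $z_\tau$ be the map given by Lemma \ref{local} for $y$, $\tau$ and the $j$th set of data above. Define $z=z_\tau$ on $\tau$.

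Let $n\in[n_j,n_{j+1})$ and $h\in\{h_1,\dots,h_j\}$. For $g$ in a tile $\tau$ of level $j$ or $j+1$, we have $z(hg)=hz(g)$ unless $hg\notin\tau$ or $z_\tau(hg)\ne hz_\tau(g)$. These exceptions make up a fraction at most $\frac2j+\beta_j(h)$ of $\tau$. By Lemma \ref{tiles}(2),
$$
\A_{g\in F_n}d(hz(g),z(hg))\le\tfrac4j+\beta_j(h).
$$
Hence $z$ is an $\F$-pseudo-orbit.

Now let $i\le j$. By Lemma \ref{local} and \eqref{slow}, on every tile of level $j$ or $j+1$ the average of $f_i(z(g),gy)-Q_jf_i(gy)$ has modulus at most $\frac5j$. So its average over $F_n$ has modulus at most $\frac7j$. If $n$ is an index of $\F^i$, then \eqref{near} and \eqref{good} give $\nu'_n\in V_i$ such that
$$
\|\emp_{F_n}(y)-\nu'_n\|<\tfrac1j\quad\text{and}\quad\bigl|\A_{g\in F_n}f_i(z(g),gy)-\Phi_i(\nu'_n)\bigr|\le\tfrac9j.
$$
Suppose that $y$ generates $\nu$ along a subsequence of $\F^i$. Along it $j\to\infty$ and $\nu_n'\to\nu$, so $\Phi_i(\nu'_n)\to\Phi_i(\nu)$ by continuity. This proves the claim.
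\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
Let first $G$ be a group, and take $\kappa$ from Lemma \ref{disint}. Include among the $f_i$ a dense sequence of continuous functions $X\times Y\to[0,1]$, each with $\F^i=\F'$. For these $V_i=\{\nu\}$, so $\Phi_i$ is continuous on $V_i$. If $\xi$ is balanced, include also a dense sequence of continuous functions $X\to[0,1]$, each with $\F^i=\F$. For these $\Phi_i$ is constant on $V_i$ and equal to $\int f_i\,d\mu$.

Theorem \ref{core} gives an $\F$-pseudo-orbit $z$ such that $(z,y)$ generates $\kappa\otimes\nu=\xi$ along $\F'$. Every subsequence of $\F$ has a further subsequence along which $y$ generates some measure. In the balanced case $z$ generates $\mu$ along the latter subsequence. Hence $z$ generates $\mu$ along $\F$.

For $G=\N_0$, lift $\xi$ and $y$ to the natural extensions. The lift of a balanced measure is balanced. Indeed, the defining equality holds for sets $B$ lifted from $X$, hence by invariance for their images under the iterates, and these images form a generating algebra. Apply the case $G=\Z$, project the resulting pseudo-orbit to $X$, and restrict it to $\N_0$.
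\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{weak}, $X$ has the $\F$-vague specification property. Let $x$ be a point which $\F$-shadows the pseudo-orbit given by Theorem \ref{pseudo}.
\end{proof}

Taking for $Y$ a single point, we see in particular that under $\F$-vague specification every invariant measure has an $\F$-generic point.

\section{Necessity of the assumptions}\label{S5}

\begin{proof}[Proof of Theorem \ref{char}]
The map $z$ from Theorem \ref{pseudo} is an $\F'$-pseudo-orbit generating $\mu$ along $\F'$. If $\xi$ is balanced, it has the same properties with respect to $\F$. Shadowing it by means of $(\mathrm S_{\F'})$, or of $(\mathrm S_\F)$ in the balanced case, proves sufficiency in both statements.

Conversely, let $z$ be an $\F'$-pseudo-orbit generating $\mu$ along $\F'$. Let $Y=X^G$ with the shift action $(gw)(h)=w(hg)$, and let $\iota:X\to Y$ be the equivariant embedding $\iota(x)(h)=hx$. Regard $z$ as a point $y\in Y$. The $h$-coordinates of $gy$ and $\iota(z(g))$ are $z(hg)$ and $hz(g)$, so the average over $\F'$ of the distance between these two points tends to zero. Therefore $y$ generates $\iota\mu$ along $\F'$, and $\mu$ is invariant. Let $\xi$ be the image of $\mu$ under $x\mapsto(x,\iota(x))$. The continuous function $(x,w)\mapsto d(x,w(e))$ has $\xi$-integral zero. If $(x,y)$ generates $\xi$ along $\F'$, it follows that $x$ $\F'$-shadows $z$.
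\end{proof}

We will use the following fact. If $x$ is generic for $\mu$, then
\begin{equation}\label{seg}
\max_{0\le a<b\le n}(b-a)\,\|\emp_{[a,b)}(x)-\mu\|=o(n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{crit}]
(1) Let $x$ be generic for $\mu$, and let $(x,y)$ generate $\xi$ along $([0,n_k))_k$. Put $l_k=\lfloor n_k/r\rfloor$. After passing to a subsequence, $(x,y)$ generates an invariant measure $\xi_i$ along $([(i-1)l_k,il_k))_k$ for each $i\le r$. The average of the $\xi_i$ is $\xi$, and by \eqref{seg} their $X$-marginals equal $\mu$.

Conversely, assume the condition, and let $x^*$ be generic for $\mu$. For $s=2,3,\dots$ take $r=s^2$ and apply Theorem \ref{pseudo} to each $\xi_i$, with $\F=\F'=([(i-1)l_k,il_k))_k$. We obtain maps $z_1,\dots,z_r$ and an arbitrarily large $l=l(s)$ such that, with $I_i=[(i-1)l,il)$, the three numbers
$$
\|\emp_{I_i}(z_i,y)-\xi_i\|,\qquad\|\emp_{I_i}(z_i)-\mu\|,\qquad\A_{g\in I_i}d(Tz_i(g),z_i(g+1))
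$$
are less than $\frac1s$ for every $i$. We require that $l(s+1)\ge s^2l(s)$. For each $s$, define $z$ on $[sl,s^2l)$ by putting $z=z_i$ on $I_i$, $s<i\le s^2$. At all remaining $g$ put $z(g)=T^gx^*$.

Let $sl(s)\le n<(s+1)l(s+1)$. Remove from $[0,n)$ the interval $[0,l(s))$ and at most one incomplete interval $I_i$. This removes at most $2n/s$ elements. The rest consists of at most $n/l(s)$ complete intervals $I_i$ and at most two intervals on which $z$ follows $x^*$. Together with \eqref{seg}, this shows that $z$ is a pseudo-orbit generic for $\mu$. Moreover, $\|\emp_{[0,s^2l(s))}(z,y)-\xi\|\le\frac2s$. A point shadowing $z$ shows that $y$ is liftable.

(2) Sufficiency follows from Theorem \ref{main}. Suppose that $\xi(\,\cdot\times A)\ne\nu(A)\mu$ for an invariant set $A$. Then $0<\nu(A)<1$. Let $\nu_0$ and $\nu_1$ be the conditional measures of $\nu$ on $A$ and on its complement, and let $y_0,y_1$ be generic points for them. We read these indices modulo $2$. Let $y$ shadow the pseudo-orbit which follows the orbit of $y_k$ on $[k!,(k+1)!)$, $k\ge1$. By \eqref{seg}, for $n$ in this interval,
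$$
\emp_{[0,n)}(y)=\tfrac{k!}n\,\nu_{k-1}+\bigl(1-\tfrac{k!}n\bigr)\nu_k+o(1).
$$
In particular, $y$ is quasi-generic for $\nu$.

Suppose that $x$ is generic for $\mu$ and that $(x,y)$ generates $\xi$ along some sequence of values of $n$. We may assume that the parity of $k$ is constant and that $k!/n$ tends to a limit $t$. Since $y$ generates $\nu$ along this sequence, $0<t<1$. We may also assume that $(x,y)$ generates measures $\xi'$ and $\xi''$ along the intervals $[0,k!)$ and $[k!,n)$, respectively. Then $\xi=t\xi'+(1-t)\xi''$. Both measures have $X$-marginal $\mu$, and their $Y$-marginals are $\nu_0$ and $\nu_1$ in some order. Thus $\xi(\,\cdot\times A)$ is a multiple of $\mu$, a contradiction.
\end{proof}

The assumption on $Y$ in (2) can always be achieved by embedding $Y$ in the full shift $Y^{\N_0}$. This does not affect whether $\xi$ is balanced.

Our two examples are two-sided subshifts $(X,T)$, regarded as $\N_0$-systems. With $z:\N_0\to X$ we associate the number
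$$
\delta(z)=\limsup_n\A_{i\in[0,n)}d(Tz(i),z(i+1))
$$
and the sequence $u$ given by $u_i=z(i)_0$ for $i\ge0$ and $u_i=0$ for $i<0$. For $i\ge R$, the blocks $u|_{[i-R,i+R]}$ and $z(i)|_{[-R,R]}$ agree unless one of the $2R$ steps of $z$ nearest to $i$ has an error exceeding a positive constant depending only on $R$. Hence
\begin{equation}\label{blocks}
\text{the set of $i\ge0$ at which these blocks differ has upper density}\le C_R\,\delta(z).
\end{equation}

\begin{exam}
\emph{Theorem \ref{old} fails under the (standard) vague specification property.} The example is in the spirit of the proximal shifts considered in \cite{CKKK,CT}. Let $X\subset\{0,1\}^\Z$ consist of the sequences in which, for every $k\ge1$, each block of length $10^k$ contains $k$ consecutive zeros.

Any $u\in\{0,1\}^\Z$ can be repaired as follows. For each $k$, consider the intervals $[m\frac{10^k}2-k,\,m\frac{10^k}2)$, $m\in\Z$. Every window of length $10^k$ contains one of them. Put zeros on such an interval whenever it lies in a window of length $10^k$ in which $u$ has no $k$ consecutive zeros. The resulting sequence $\hat u$ belongs to $X$. In every interval $[0,n)$, the changes made for a given $k$ have frequency at most $2k10^{-k}$.

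If $u$ comes from a pseudo-orbit $z$, then by \eqref{blocks} the changes made for a fixed $k$ have density zero. The above bounds are summable, so all changes together have density zero, and $\hat u$ shadows $z$. Thus $X$ has the vague specification property.

Since $\sum_k2k10^{-k}<1$, repairing the constant sequence of ones gives a point in which the symbol $1$ has positive lower density. So some ergodic measure $\mu$ on $X$ gives positive mass to this symbol. Let $\F$ list, for $k=1,2,\dots$, all subintervals of $[0,10^k)$ of length $k$. This is a F\o lner sequence, and every $x\in X$ vanishes on infinitely many of its terms. Hence $\mu$ has no $\F$-generic points, and lifting fails even when $Y$ is a single point.
\end{exam}

\begin{exam}
\emph{The average shadowing property does not imply lifting of generic points.} We construct a subshift with the following property, which implies average shadowing in the sense of Blank \cite{Bl}:
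\begin{itemize}
\item[$(*)$] for every $\eps>0$ there is $\delta>0$ such that, whenever $\delta(z)<\delta$, some $x\in X$ satisfies $\limsup_n\A_{i\in[0,n)}d(T^ix,z(i))<\eps$.
\end{itemize}

Let $v\in\{1,2\}^{\N_0}$ be the concatenation of the words $(1^s2^s)^{10^s}$, $s\ge1$, and let $t_s$ be the total length of the first $s$ of them. Then $t_{s-1}\le t_s/10$ and $s\le t_s/10$, so
\begin{equation}\label{shift}
v_i\ne v_{i+s}\quad\text{for at least $\tfrac45t_s$ indices $i<t_s$.}
\end{equation}
The point $v$ is generic for the average of the Dirac measures at the two constant sequences.

For a block $w$ over $\{0,1,2\}$ let $\err_n(w)=\frac1n|\{i<n:w_i\ne v_i\}|$. Call a block $w$ of length $b$ \emph{forbidden with parameter} $a\in[2,b]$ if
$$
\err_n(w)\le\tfrac1{10}\ \text{ for all }n\in[a,b],\qquad\text{and}\qquad\err_b(w)<\tfrac1a.
$$
Let $X\subset\{0,1,2\}^\Z$ consist of the sequences without forbidden blocks. It contains the constant sequences, since for them $\err_n\ge\frac13$ when $n\ge2$.

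No $x\in X$ agrees with $v$ on a set of density one. Otherwise $\err_n(x|_{[0,n)})\to0$, and choosing first $a$ and then $b$ we would find a forbidden block. Now let $Y=\{1,2\}^{\N_0}$, and let $\xi$ give mass $\frac12$ to each of the two pairs of equal constant sequences. Then $v$ is generic for the $Y$-marginal of $\xi$, but no pair $(x,v)$ is generic for $\xi$.

It remains to prove $(*)$. Fix $m\ge2$ and put $A=2m$, $M=mA$, $L=t_M+M$. Let $u$ be associated with $z$. Call $p\in\Z$ \emph{bad} if $u|_{[p,p+L)}$ does not occur in $X$. Call it an \emph{anchor} if $\err_n(u|_{[p,p+L)})\le\frac1{10}$ for all $n\in[A,L]$. Obtain $x$ from $u$ by putting zeros at the multiples of $m$, on $[p,p+L)$ for every bad $p$, and on $[p,p+A)$ for every anchor $p$.

Suppose that $w=x|_{[p,p+b)}$ is forbidden with parameter $a$. Inserting zeros does not decrease any $\err_n$, so $u|_{[p,p+b)}$ is forbidden with the same parameter. If $b\le L$, then $p$ is bad and $w$ consists of zeros, which is impossible. If $b>L$, then the zeros at the multiples of $m$ give $\err_b(w)\ge\frac1{2m}$, so $a<A$. Then $p$ is an anchor and $\err_A(w)=1$, which is again impossible. Thus $x\in X$.

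If two anchors were at distance $s\in[A,M]$, we would have $v_i\ne v_{i+s}$ for at most $(2t_s+s)/10$ indices $i<t_s$, contrary to \eqref{shift}. So the anchors in any interval of length $M$ lie in a subinterval of length $A$, and the changes caused by anchors have upper density at most $2A/M=2/m$. By \eqref{blocks}, those caused by bad positions have upper density less than $1/m$ if $\delta(z)$ is small. Then $x$ differs from $u$ on a set of upper density at most $4/m$. Given $\eps$, choose $R$ so that agreement on $[-R,R]$ implies distance less than $\eps/2$, then a large $m$, and then a small $\delta$. Now $(*)$ follows from \eqref{blocks}.

By Theorem \ref{main}, this system does not have the vague specification property. By \cite[Theorem 4.4]{CT}, it is therefore not Besicovitch complete (compare \cite[Question 3.15]{CK}).
\end{exam}

\section{Preservation of normality}\label{S6}

Furstenberg \cite{F} showed that two systems of positive entropy are never disjoint. We need a joining which correlates two prescribed functions. Recall that, in an invertible measure-preserving system, the tail $\sigma$-algebra of every finite partition is contained in the Pinsker $\sigma$-algebra. \emph{Completely positive entropy} means that the latter is trivial.

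\begin{lem}\label{join}
Let $T:X\to X$ and $S:Y\to Y$ be homeomorphisms with invariant measures $\lambda$ and $\nu$, where $\lambda$ has completely positive entropy. Let $f\in L^2(\lambda)$ have mean zero and let the functions $f\circ T^n$, $n\in\Z$, be orthonormal. If $f'\in L^2(\nu)$ is not measurable with respect to the Pinsker $\sigma$-algebra, then $\int f(x)f'(y)\,d\xi\ne0$ for some joining $\xi$ of $\lambda$ and $\nu$.
\end{lem}

\begin{proof}
In an invertible system with transformation $U$, call a measurable function $\phi$ with values in $[-1,1]$ \emph{multiplicative} if $\phi_A=\prod_{n\in A}\phi\circ U^n$ has integral zero for every nonempty finite $A\subset\Z$. We claim that a function $u\in L^2$ orthogonal to all multiplicative functions is Pinsker-measurable.

Let $\mathcal P$ be a finite partition and let $\mathcal A_n=\bigvee_{m\le n}U^{-m}\mathcal P$. If $\theta$ is $\mathcal A_n$-measurable with values in $[0,1]$, then $\theta-\E(\theta|\mathcal A_{n-1})$ is multiplicative, because its iterates are martingale differences. Orthogonality to all such functions gives $\E(u|\mathcal A_n)=\E(u|\mathcal A_{n-1})$ for all $n$. Hence $\E(u|\mathcal A_0)$ is measurable with respect to the tail $\bigcap_n\mathcal A_n$. As $\mathcal P$ runs through a refining sequence which generates the Borel sets, $\E(u|\mathcal A_0)$ tends to $u$. The claim follows.

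Choose a multiplicative $\psi$ on $Y$ with $\int f'\psi\,d\nu\ne0$, and put $b_n=\int f'\cdot\psi\circ S^n\,d\nu$. The functions $\psi\circ S^n$ are orthogonal, so $(b_n)$ is a nonzero element of $\ell^2(\Z)$. Thus $u=\sum_nb_nf\circ T^{-n}$ is a nonzero function of mean zero in $L^2(\lambda)$. By the claim, there is a multiplicative $\phi$ on $X$ with
\begin{equation}\label{lin}
0\ne\int u\phi\,d\lambda=\sum_{n\in\Z}b_n\int f\cdot\phi\circ T^n\,d\lambda.
\end{equation}

Let $\Omega=\{-1,1\}^\Z$ and $t\in[0,1]$. Choose $x$ according to $\lambda$, and then choose independent signs $\omega_n$ with means $t\phi(T^nx)$. This defines an invariant measure on $X\times\Omega$. Every nonconstant Walsh function $\prod_{n\in A}\omega_n$ has mean $t^{|A|}\int\phi_A\,d\lambda=0$, so the marginal on $\Omega$ is the uniform Bernoulli measure. In the same way, the means $\psi(S^ny)$ define a joining of $\nu$ with that Bernoulli measure.

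Form the relatively independent joining of these two measures over $\Omega$, and let $\xi_t$ be its projection to $X\times Y$. Expanding $\E(f|\omega)$ and $\E(f'|\omega)$ in the Walsh basis gives
$$
\int f(x)f'(y)\,d\xi_t=\sum_{A\subset\Z\text{ finite}}t^{|A|}\int f\phi_A\,d\lambda\int f'\psi_A\,d\nu.
$$
By Parseval's identity and the Cauchy--Schwarz inequality, the series converges absolutely for $t=1$. So it is a power series in $t$ convergent on $[0,1]$. Its linear coefficient is nonzero by \eqref{lin}. Hence it does not vanish at some $t\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rauzy}]
The natural extension of $(X,T)$ is an ergodic automorphism of a compact metrizable Abelian group, and the projection onto $X$ is a homomorphism. Each of the conditions (1) and (2) holds for $y$ if and only if it holds for a lift of $y$. So we may assume that $T$ is an automorphism. Then $(X,T)$ has the weak specification property by Dateyama \cite{Da}, and $\lambda$ has completely positive entropy by Rokhlin \cite{Ro}.

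The implication (2)$\Rightarrow$(1) is the familiar direction (cf.\ \cite{BD}). Let $x$ be $\F$-generic for $\lambda$. Every measure generated by $(x,y)$ along a subsequence of $\F$ is a joining of $\lambda$ with a measure $\nu$ of entropy zero. Completely positive entropy is disjoint from zero entropy \cite{F}, so this joining is $\lambda\times\nu$. Along that subsequence $x+y$ generates $\lambda*\nu=\lambda$. Hence $x+y$ is $\F$-generic for $\lambda$.

Suppose now that $y$ generates a measure $\nu$ of positive entropy along a subsequence $\F'$. The characters are linearly dense in $L^2(\nu)$, so some character $\chi$, necessarily nontrivial, is not measurable with respect to the Pinsker $\sigma$-algebra of $\nu$. By ergodicity of $\lambda$, the characters $\chi\circ T^n$ are distinct, hence orthonormal in $L^2(\lambda)$. Lemma \ref{join} with $f=f'=\chi$ gives a joining $\xi$ of $\lambda$ and $\nu$ such that
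$$
\int\chi(x_1+x_2)\,d\xi(x_1,x_2)\ne0=\int\chi\,d\lambda.
$$
Since $\lambda$ is ergodic, $\xi$ is balanced. By Theorem \ref{main} there is a point $x$, $\F$-generic for $\lambda$, such that $(x,y)$ generates $\xi$ along $\F'$. Then $x+y$ is not $\F$-generic for $\lambda$.
\end{proof}

\end{document}
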